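\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\a{\mathfrak{a}}
\def\R{{\bf R}}

\begin{document}

\begin{center}
{\bf A short proof of the sharp estimates for the hypergeometric functions\\ of type $A$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Graczyk and Sawyer found two-sided estimates, uniform in the space variable and in the real spectral parameter, for the Heckman--Opdam hypergeometric functions of type $A_n$. We give a short proof, valid for all multiplicities $k>0$ at once. It consists of one rescaling in Sawyer's recursive formula and one telescoping product. The estimate for $BC_1$ follows in a few lines.

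\section{Introduction and main result}

\subsection{Hypergeometric functions of type $A$}
Let $\a=\R^{n+1}$. The positive roots $\alpha\in\Sigma^+$ of $A_n$ are the forms $X\mapsto x_i-x_j$ with $i<j$, and $\a^+=\{X\colon x_1>\dots>x_{n+1}\}$. We fix $k>0$ and put $\rho=k\sum_{\alpha\in\Sigma^+}\alpha$. If $\sigma_\alpha$ is the reflection in $\alpha$, the Cherednik operators are
\begin{align*}
D_\xi f(X)=\partial_\xi f(X)+2k\sum_{\alpha\in\Sigma^+}\alpha(\xi)\,\frac{f(X)-f(\sigma_\alpha X)}{1-e^{-2\alpha(X)}}-\rho(\xi)\,f(X).
\end{align*}
For $\lambda\in\R^{n+1}$, the hypergeometric function $X\mapsto\phi_\lambda(e^X)$ is the unique symmetric real-analytic function which equals $1$ at $X=0$ and satisfies $p(D)\phi_\lambda=p(\lambda)\phi_\lambda$ for all symmetric polynomials $p$ (see \cite{Opdam}). This normalization corresponds to the weight $\prod_{\alpha\in\Sigma^+}|\sinh\alpha(X)|^{2k}$. We write $\lambda(X)=\sum_i\lambda_ix_i$.

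\subsection{The sharp estimate}
For nonnegative quantities, $f\lesssim g$ means $f\le Cg$ with $C$ depending only on the rank and the multiplicities, and $f\asymp g$ means $f\lesssim g\lesssim f$. Set
\begin{align*}
h(a,t)=\frac{1+t}{(1+at)^k}\left(\frac{1+a(1+t)}{1+a}\right)^{k-1},\qquad a,t\ge0.
\end{align*}

\begin{theorem}[Graczyk and Sawyer \cite{GS}]\label{main}
Let $n\ge1$ and $k>0$. Uniformly in $X,\lambda\in\overline{\a^+}$,
\begin{align*}
\phi_\lambda(e^X)\asymp e^{(\lambda-\rho)(X)}\prod_{\alpha\in\Sigma^+}h\big(\alpha(\lambda),\alpha(X)\big).
\end{align*}
\end{theorem}

For $\lambda=0$, estimates of this kind are due to Anker \cite{Anker} on symmetric spaces and to Schapira \cite{Schapira} for general multiplicities. Narayanan, Pasquale and Pusti \cite{NPP} treated every dominant $\lambda$, with constants depending on $\lambda$. The case $k=1$ of Theorem \ref{main} is in \cite{GS1}, and its rational analogue is in \cite{GS2}. For complex groups of any type, Li and Zhang \cite{LZ} recently gave root-by-root upper bounds for complex $\lambda$. The extension of Theorem \ref{main} to all root systems, conjectured in \cite{GS}, is not our subject.

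From \cite{GS} we take the plan of applying Sawyer's recursive formula and inducting on the rank. That formula is the only result quoted in our proof. The new ingredients are Lemmas \ref{kernel} and \ref{exchange}. The first bounds the kernel of the formula by functions of one variable, so that the whole integral can be estimated by its value on one explicit box. The second identifies this value with the product in the theorem.

\subsection{Outline of the paper}
Section \ref{tech} contains three elementary lemmas, and Section \ref{proof} the proof of Theorem \ref{main}. In Section \ref{further} we compare it with the original proof and deduce the $BC_1$ estimate.

\section{Notation and three lemmas}\label{tech}

\begin{note}
We abbreviate $x_{ij}=x_i-x_j$, and similarly $y_{ij}$ and $\lambda_{ij}$. For a vector $X$ of any length, $d(X)=\prod_{i<j}\sinh x_{ij}$. For $a\ge0$ and $t>0$, let
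\begin{align*}
\tau(t)=1-e^{-2t},\qquad \ell(a,t)=\frac1{a+1/t},\qquad m(t)=t^k(1+t)^{1-k},\qquad H(a,t)=m\big(\ell(a,t)\big).
\end{align*}
Then, with the convention $1/0=\infty$,
\begin{align*}
\sinh t=\tfrac12e^t\tau(t),\qquad \tau(t)\asymp\frac t{1+t},\qquad m(t)\asymp t\,\tau(t)^{k-1},\qquad \ell(a,t)\asymp\min(t,1/a).
\end{align*}
\end{note}

\begin{lemma}\label{basic}
Let $a\ge0$ and $t>0$.
\begin{enumerate}
\item[(i)] $H(a,t)$ increases with $t$, and $H(a,\theta t)\le\theta^{k+1}H(a,t)$ for $\theta\ge1$. In particular, $t\asymp t'$ implies $H(a,t)\asymp H(a,t')$, uniformly in $a$.
\item[(ii)] $H(a,t)\asymp\tau(t)^k\,h(a,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\ell(a,\cdot)$ is increasing and $\ell(a,\theta t)\le\theta\,\ell(a,t)$. Moreover, $t\,m'(t)/m(t)=(k+t)/(1+t)$ lies between $0$ and $k+1$.

(ii) By the definitions,
\begin{align*}
\Big(\frac t{1+t}\Big)^k\frac{h(a,t)}{H(a,t)}
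=\left(\frac{(1+a+at)(1+t+at)}{(1+a)(1+t)(1+at)}\right)^{k-1}.
\end{align*}
In the last fraction the numerator exceeds the denominator by $at$, so the fraction lies in $[1,2]$.
\end{proof}

\begin{lemma}\label{exchange}
For $a,b\ge0$ and $t,g>0$,
\begin{align*}
H(a+b,t)\,H\big(a,t+\ell(b,g)\big)\asymp H(a,t)\,H(a+b,t+g).
\end{align*}
\end{lemma}

\begin{proof}
We have $H(a+b,t)=H(a,\ell(b,t))$. So both sides are products of two values of $H(a,\cdot)$, taken at $\ell(b,t)$ and $t+\ell(b,g)$ on the left, and at $t$ and $\ell(b,t+g)$ on the right. By Lemma \ref{basic}(i), it suffices to match these arguments in some order.

If $t\le1/b$, then $\ell(b,t)\asymp t$ and $t+\ell(b,g)\asymp\min(t+g,1/b)\asymp\ell(b,t+g)$.

If $t>1/b$, then $\ell(b,t)\asymp1/b\asymp\ell(b,t+g)$ and $t+\ell(b,g)\asymp t$.
\end{proof}

The last lemma uses a familiar device for interlacing sequences: an alternating product of monotone terms lies between its first and last terms.

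\begin{lemma}\label{kernel}
Let $x_1>y_1>x_2>\dots>y_n>x_{n+1}$, and put $u_i=x_i-y_i$ and $g_i=x_i-x_{i+1}$. Then
\begin{align*}
\frac{\prod_{i=1}^n\prod_{j=1}^{n+1}\sinh|y_i-x_j|}{d(X)\,d(Y)}=2^{-n}\prod_{i=1}^n\tau(u_i)\,K_i,
\qquad\text{where}\quad 1-\frac{u_i}{g_i}\le K_i\le1 .
\end{align*}
\end{lemma}

\begin{proof}
Group the factors according to the smaller of their two indices. The $i$-th group is
\begin{align}\label{group}
\sinh u_i\,\prod_{j=i+1}^{n+1}\frac{\sinh(y_i-x_j)}{\sinh(x_i-x_j)}\,\prod_{j=i+1}^{n}\frac{\sinh(x_i-y_j)}{\sinh(y_i-y_j)}.
\end{align}
For $z<y_i$ we have
\begin{align*}
\frac{\sinh(y_i-z)}{\sinh(x_i-z)}=e^{-u_i}q(z),\qquad q(z)=1-\frac{e^{2u_i}-1}{e^{2(x_i-z)}-1}.
\end{align*}
Hence \eqref{group} equals $\frac12\tau(u_i)K_i$, with
\begin{align*}
K_i=\frac{q(x_{i+1})\,q(x_{i+2})\cdots q(x_{n+1})}{q(y_{i+1})\cdots q(y_n)}.
\end{align*}
The function $q$ is decreasing, with values in $(0,1)$, so $q(x_j)\le q(y_j)\le q(x_{j+1})$ for $i<j\le n$. Therefore $q(x_{i+1})\le K_i\le q(x_{n+1})\le1$. Finally, $q(x_{i+1})\ge1-u_i/g_i$ by the convexity of $u\mapsto e^{2u}-1$.
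\end{proof}

\section{Case $A_n$. Proof of Theorem \ref{main}}\label{proof}

\subsection{Sawyer's recursive formula}
In rank $n=0$ we have $\phi_\lambda(e^X)=e^{\lambda(X)}$. Higher ranks are given by the following result.

\begin{theorem}[Sawyer \cite{Sawyer1,Sawyer2}]\label{rec}
Let $n\ge1$, $k>0$, $\lambda\in\R^{n+1}$ and $X\in\a^+$. Put $\lambda_0=(\lambda_1-\lambda_{n+1},\dots,\lambda_n-\lambda_{n+1})$ and $E(X)=\{Y\in\R^n\colon x_{i+1}<y_i<x_i\text{ for all }i\}$. Then
\begin{align*}
\phi_\lambda(e^X)=\frac{\Gamma((n+1)k)}{\Gamma(k)^{n+1}}\,\frac{e^{\lambda_{n+1}\sum_jx_j}}{d(X)^{2k-1}}
\int_{E(X)}\phi_{\lambda_0}(e^Y)\,d(Y)\prod_{i=1}^n\prod_{j=1}^{n+1}\big(\sinh|y_i-x_j|\big)^{k-1}\,dY,
\end{align*}
where $\phi_{\lambda_0}$ is the hypergeometric function of $A_{n-1}$ with the same multiplicity.
\end{theorem}

\subsection{A reformulation of Theorem \ref{main}}
Put
\begin{align*}
U_\lambda(X)=e^{-\lambda(X)}\,d(X)^k\,\phi_\lambda(e^X).
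\end{align*}

\begin{proposition}\label{equiv}
Theorem \ref{main} is equivalent to
\begin{align}\label{goal}
U_\lambda(X)\asymp\prod_{1\le i<j\le n+1}H(\lambda_{ij},x_{ij}),\qquad \lambda\in\overline{\a^+},\quad X\in\a^+.
\end{align}
\end{proposition}

\begin{proof}
For $X\in\a^+$, use $d(X)^k\asymp e^{\rho(X)}\prod_{i<j}\tau(x_{ij})^k$ and Lemma \ref{basic}(ii). Both sides in Theorem \ref{main} are continuous in $X$, so the estimate passes to $\overline{\a^+}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{goal} by induction on $n$. For $n=0$ both sides equal $1$.

Let $n\ge1$. Write $b_i=\lambda_i-\lambda_{n+1}\ge0$, and let $u_i$, $g_i$, $K_i$ be as in Lemma \ref{kernel}. By that lemma, Theorem \ref{rec} reads
\begin{align*}
U_\lambda(X)=C\int_{E(X)}U_{\lambda_0}(Y)\prod_{i=1}^ne^{-b_iu_i}\big(\tau(u_i)K_i\big)^{k-1}\,dY,
\end{align*}
with $C>0$ depending only on $n$ and $k$. We rescale by setting
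\begin{align*}
u_i=r_is_i,\qquad r_i=\ell(b_i,g_i),\qquad 0<s_i<L_i:=g_i/r_i=1+b_ig_i .
\end{align*}
Then $b_iu_i=s_i-s_i/L_i$, so $e^{-b_iu_i}\asymp e^{-s_i}$. The induction hypothesis applies to $U_{\lambda_0}(Y)$ and gives
\begin{align}\label{int}
U_\lambda(X)\asymp\int_0^{L_1}\!\!\cdots\int_0^{L_n}\prod_{i=1}^nr_i\,e^{-s_i}\big(\tau(r_is_i)K_i\big)^{k-1}\prod_{i<j\le n}H(\lambda_{ij},y_{ij})\,ds_n\cdots ds_1 .
\end{align}
We compare this integral with
\begin{align*}
P=\prod_{i=1}^nm(r_i)\prod_{i<j\le n}H(\lambda_{ij},x_{ij}+r_j).
\end{align*}
Recall that $m(r_i)\asymp r_i\tau(r_i)^{k-1}$. We also have the following three facts, the first because $\tau$ is increasing and concave with $\tau(0)=0$:
\begin{enumerate}
\item[(a)] $\tau(r_is_i)/\tau(r_i)$ lies between $1$ and $s_i$;
\item[(b)] $K_i$ lies between $1$ and $1-s_i/L_i$;
\item[(c)] $y_{ij}=x_{ij}-r_is_i+r_js_j$, and $r_i\le g_i\le x_{ij}$ for $i<j$.
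\end{enumerate}

\medskip
\noindent{\bf Step 1: $U_\lambda(X)\gtrsim P$.}
Since $L_i\ge1$, the domain in \eqref{int} contains the cube $[\frac14,\frac12]^n$. On this cube, (a)--(c) give $\tau(r_is_i)\asymp\tau(r_i)$, $K_i\asymp1$ and $y_{ij}\asymp x_{ij}+r_j$. By Lemma \ref{basic}(i), the integrand is comparable to $P$ there.

\medskip
\noindent{\bf Step 2: $U_\lambda(X)\lesssim P$.}
On the whole domain, (c) gives $y_{ij}\le(1+s_j)(x_{ij}+r_j)$. By (a), (b) and Lemma \ref{basic}(i), the integrand is at most a constant times
\begin{align*}
P\,\prod_{i=1}^nw(s_i)\Big(1+(1-s_i/L_i)^{k-1}\Big),\qquad w(s)=e^{-s}(1+s^{k-1})(1+s)^{n(k+1)}.
\end{align*}
The variables are now separated. As $k>0$, the function $w$ is integrable on $(0,\infty)$ and $s\,w(s)$ is bounded. Splitting at $L/2$, we get, uniformly in $L$,
\begin{align*}
\int_0^Lw(s)\Big(1+(1-s/L)^{k-1}\Big)ds
\lesssim\int_0^{L/2}w(s)\,ds+\frac1L\int_{L/2}^L\Big(1+(1-s/L)^{k-1}\Big)ds\lesssim1 .
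\end{align*}

\medskip
\noindent{\bf Step 3: $P$ is comparable to the product in \eqref{goal}.}
For $i<j\le n$, apply Lemma \ref{exchange} with $a=\lambda_{ij}$, $b=b_j$, $t=x_{ij}$ and $g=g_j$. Since $a+b=b_i$ and $t+g=x_{i,j+1}$, it gives
\begin{align*}
H(\lambda_{ij},x_{ij}+r_j)\asymp H(\lambda_{ij},x_{ij})\,\frac{H(b_i,x_{i,j+1})}{H(b_i,x_{ij})}.
\end{align*}
For fixed $i$, the product of these fractions over $j=i+1,\dots,n$ telescopes. As $m(r_i)=H(b_i,x_{i,i+1})$ and $b_i=\lambda_{i,n+1}$, we obtain
\begin{align*}
m(r_i)\prod_{j=i+1}^nH(\lambda_{ij},x_{ij}+r_j)\asymp\prod_{j=i+1}^{n+1}H(\lambda_{ij},x_{ij}).
\end{align*}
Multiplying over $i=1,\dots,n$ and using Steps 1 and 2 proves \eqref{goal}.
\end{proof}

\section{Complements}\label{further}

\subsection{Comparison with the original proof}
The proof in \cite{GS} selects the largest gap $x_p-x_{p+1}$ and cuts the range of $y_p$ in two. One half factors into two integrals of lower rank, through an auxiliary truncation result. The other half is shown to be dominated by the first, separately for $k\le1$ and for $k\ge1$. The case $p=n$ needs a second version of the recursive formula.

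None of these steps occurs above, and the relative sizes of the gaps are never used. Our Step 1 resembles the lower bounds of \cite{GS}, which restrict $y_p$ to a quarter of its range. The difference is that we localize all the variables at once, each at its own scale $r_i$.

\begin{remark}
For $k<1$, the arXiv version of \cite{GS} bounds the second half by the integral of $(y_p-x_{p+1})^{(n+1-p)(k-1)}$ near $x_{p+1}$. That integral diverges when $(n+1-p)(1-k)\ge1$. We have not compared this passage with the journal version. Lemma \ref{kernel} avoids the difficulty: it leaves one singularity, with exponent $k-1>-1$, at each end of each interval.
\end{remark}

\subsection{The $BC_1$ case}
Let $k_1,k_2>0$ be the multiplicities of $\alpha$ and $2\alpha$, and put $k=k_1+k_2$ and $\rho=k_1+2k_2$. The hypergeometric function of $BC_1$ is the Jacobi function
\begin{align*}
\psi_\lambda(t)={}_2F_1\Big(\frac{\rho+\lambda}2,\frac{\rho-\lambda}2;k+\frac12;-\sinh^2t\Big).
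\end{align*}
The next estimate is obtained in \cite{GS} by treating four regions, one of them by reduction to $A_1$. A classical formula makes the reduction global.

\begin{proposition}
Uniformly in $\lambda,t\ge0$, we have $\psi_\lambda(t)\asymp e^{(\lambda-\rho)t}\,h(\lambda,t)$.
\end{proposition}

\begin{proof}
The case $t=0$ is trivial. For $t>0$, Koornwinder's Mehler-type formula \cite[Section 2]{Koornwinder} states that
\begin{align*}
\psi_\lambda(t)=C\,(\sinh t)^{1-2k}(\cosh t)^{1-\rho}\int_{-t}^te^{\lambda s}\,(\cosh2t-\cosh2s)^{k-1}\,{}_2F_1(\rho-1,k_1;k;z)\,ds,
\end{align*}
where $z=(\cosh t-\cosh s)/(2\cosh t)\in[0,\frac12]$ and $C>0$ depends only on $k_1$ and $k_2$.

Since $0<k_1<k$, Euler's integral expresses the factor ${}_2F_1$ as an average of $(1-zv)^{1-\rho}$ over $v\in[0,1]$. This factor is therefore comparable to $1$. Also, $\cosh2t-\cosh2s=2\sinh(t-s)\sinh(t+s)$. Theorems \ref{rec} and \ref{main}, with $n=1$ and $X=(t,-t)$, now give
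\begin{align*}
\psi_\lambda(t)\asymp(\cosh t)^{2k-\rho}\,\phi_{(\lambda,0)}(e^X)\asymp e^{(\lambda-\rho)t}\,h(\lambda,2t)\asymp e^{(\lambda-\rho)t}\,h(\lambda,t).&\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anker} J.-Ph. Anker, \emph{La forme exacte de l'estimation fondamentale de Harish-Chandra}, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 371--374.

\bibitem{GS1} P. Graczyk and P. Sawyer, \emph{Sharp estimates of radial Dunkl and heat kernels in the complex case $A_n$}, C. R. Math. Acad. Sci. Paris 359 (2021), 427--437.

\bibitem{GS2} P. Graczyk and P. Sawyer, \emph{Sharp estimates for $W$-invariant Dunkl and heat kernels in the $A_n$ case}, Bull. Sci. Math. (2023); arXiv:2111.13529.

\bibitem{GS} P. Graczyk and P. Sawyer, \emph{Sharp estimates for the hypergeometric functions related to root systems of type $A$ and of rank $1$}, Colloq. Math. 173 (2023), 285--309; arXiv:2203.10025.

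\bibitem{Koornwinder} T. H. Koornwinder, \emph{A new proof of a Paley--Wiener type theorem for the Jacobi transform}, Ark. Mat. 13 (1975), 145--159.

\bibitem{LZ} X. Li and Y. Zhang, \emph{Rootwise estimates for Weyl alternants}, arXiv:2609.32214 (2026).

\bibitem{NPP} E. K. Narayanan, A. Pasquale and S. Pusti, \emph{Asymptotics of Harish-Chandra expansions, bounded hypergeometric functions associated with root systems, and applications}, Adv. Math. 252 (2014), 227--259.

\bibitem{Opdam} E. M. Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. 175 (1995), 75--121.

\bibitem{Sawyer1} P. Sawyer, \emph{Spherical functions on symmetric cones}, Trans. Amer. Math. Soc. 349 (1997), 3569--3584.

\bibitem{Sawyer2} P. Sawyer, \emph{A Laplace-type representation of the generalized spherical functions associated with the root systems of type $A$}, Mediterr. J. Math. 14 (2017); arXiv:1608.03567.

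\bibitem{Schapira} B. Schapira, \emph{Contributions to the hypergeometric function theory of Heckman and Opdam: sharp estimates, Schwartz space, heat kernel}, Geom. Funct. Anal. 18 (2008), 222--250.

\end{thebibliography}

\end{document}
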